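\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\ind}{{\rm ind\,}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\sgn}{{\rm sgn\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\title{Solvability of nonlocal elliptic problems in Sobolev spaces\\ without the nontangency condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider elliptic equations of order $2m$ in plane domains with nonlocal conditions whose support meets the boundary at the conjugation points. The transformations in the nonlocal terms are smooth and otherwise arbitrary; in particular, the shifted curves may be tangent to the boundary. We prove a necessary and sufficient condition for the Fredholm property in Sobolev spaces of real order. Tangency adds a second condition to the usual one on eigenvalues. If the contact is of finite order, it amounts to the invertibility of finitely many functional operators on groups of jets. For a two-term Bitsadze--Samarskii problem we give an explicit answer for any order of contact. It shows that, for contact of infinite order, Taylor series do not determine the Fredholm property.
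\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Bitsadze and Samarskii~\cite{BS} introduced elliptic problems in which the boundary values of a solution are tied to its values on curves inside the domain. The theory is hardest when these curves reach the boundary at the set $\cK$ of conjugation points. Skubachevskii~\cite{Sk86,Sk08} studied this case in the weighted spaces of Kondrat'ev~\cite{Ko}. For Sobolev spaces without weight, the basic result is due to Gurevich~\cite[Theorem~4.1]{Gu}. He assumes that, near $\cK$, the domain coincides with plane angles and the transformations are compositions of rotations and expansions taking the sides strictly inside the angles. Then, for integer $s\ge 2m$, the problem is Fredholm in $W^s=W^s_2$ if and only if the line $\Im\lambda=1-s$ is free of eigenvalues of a model problem with a parameter. See~\cite{GuBook} for a systematic account of the subject.

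Nonlinear transformations were treated in weighted spaces in~\cite{GuNL}, where it is shown that linearizing them preserves the Fredholm property and the index. That paper, like~\cite[Condition~1.4]{GS}, requires the shifted curves to approach $\cK$ \emph{nontangentially}. More general geometry is admitted by Gushchin and Mikhailov~\cite{GM}, for nonlocal perturbations of the second-order Dirichlet problem; see also Kishkis~\cite{Ki} for harmonic functions. We know of no earlier necessary and sufficient condition for general problems in the tangent case.

In this paper we remove the nontangency and linearity assumptions and admit curvilinear angles and real $s$. The criterion then changes. Consider the problem
\begin{equation}\label{eqIntro}
\Delta u=f_0\ \text{ in }G,\qquad u+b\,u\circ\Omega=f_1\ \text{ on }\Upsilon_1,\qquad u=f_2\ \text{ on }\Upsilon_2.
\end{equation}
Suppose that, near one end, $\Upsilon_1$ is the half-axis $\{(x,0):x>0\}$ and $\Omega(x,0)=(x+cx^2,x^2)$, while the other end is mapped off $\cK$. Let $b<-1$, and let the line $\Im\lambda=1-s$ be free of eigenvalues, a property that does not involve $c$. We will see that problem~\eqref{eqIntro} is Fredholm if and only if $c\ln|b|\notin2\pi\mathbb Z$.

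We use several known ideas. Passing to sequences that escape to a singular point is a form of the method of limit operators~\cite{RRS}. The use of amenability comes from the $C^*$-theory of functional operators~\cite{AL}; see~\cite{BNSS} for recent applications of that theory to boundary-value problems with shifts. The algebraic system in Lemma~\ref{lWeight} is the one found in~\cite[Sec.~2]{Gu}. Finally, the spirals of Sec.~\ref{sEx} and the role of jets up to the order of contact have counterparts for composition operators on the Hardy space~\cite{Co,Bo,KM}.

The paper is arranged as follows. Sec.~\ref{sSt} contains the statement of the problem and the main results. In Secs.~\ref{sW} and~\ref{sB} we reduce the problem to weighted spaces and then to an operator on the line. The general criterion is proved in Sec.~\ref{sGen}, and its form for finite contact in Sec.~\ref{sJet}. In Sec.~\ref{sEx} we treat problem~\eqref{eqIntro} for contact of any order.

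\section{Statement of Nonlocal Problems in Bounded Domains}\label{sSt}

\subsection{Statement of the problem}

Let $G\subset\R^2$ be a bounded domain, let $\cK=\{g_1,\dots,g_N\}\subset\partial G$, and let $\partial G\setminus\cK$ be a finite union of open $C^\infty$-curves $\Upsilon_i$. We assume that, near $g_p$, a $C^\infty$ change of variables takes $G$ to an angle $K_p=\{r>0,\ 0<\omega<\vartheta_p\}$ with $0<\vartheta_p<2\pi$. Near $\cK$ we always work in these variables. The $2N$ sides of the angles are denoted by $\gamma_\alpha$ and parametrized by the distance $x$ to the vertex. The Cartesian coordinates $(y_1,y_2)$ \emph{adapted} to a side are those in which the side is $\{y_1>0,\ y_2=0\}$ and the $y_2$-axis is its inner normal.

Let $\mathbf P$ be an operator of order $2m$, properly elliptic in $\bar G$. Let $\mathbf B^0=\{B_{i\mu}\}_{i,\mu}$, $\mu=1,\dots,m$, be boundary differential operators of orders $m_{i\mu}$ covering $\mathbf P$ on $\bar\Upsilon_i$. All coefficients are complex-valued and $C^\infty$. We fix a \emph{real} number
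$$s\ge\max\{2m,\ m_{i\mu}+1\}$$
and put $\sigma_{i\mu}=s-m_{i\mu}-1/2$. If $\gamma_\alpha$ corresponds to an end of $\Upsilon_i$, we also write $B_{\alpha\mu}$, $m_{\alpha\mu}$, $\sigma_{\alpha\mu}$. There are $n=2mN$ pairs $(\alpha,\mu)$.

The nonlocal operator $\mathbf B^1$ is a finite sum of terms labelled by $\nu$. The term $\nu$ enters the condition number $\mu_\nu$ on the side $\gamma_{\alpha_\nu}$ and has the form
\begin{equation}\label{eqTerm}
\zeta_\nu(x)\,\bigl(B_\nu(y,D_y)u\bigr)\bigl(z_\nu(x)\bigr).
\end{equation}
Here $B_\nu$ has smooth coefficients and order at most $m_\nu=m_{\alpha_\nu\mu_\nu}$, and $\zeta_\nu\in C_0^\infty([0,x_0))$ equals $1$ near $0$. The curve $z_\nu\in C^\infty([0,x_0])$ has nonvanishing derivative, starts at the vertex of one of the angles, and lies inside that angle for $x>0$. \emph{Nothing else is required of $z_\nu$.} If $\Omega$ is a smooth nondegenerate transformation taking $\Upsilon_i$ into $G$ and an end of $\Upsilon_i$ into $\cK$, then its restriction to $\Upsilon_i$ near that end is such a curve.

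The other nonlocal terms form a linear operator $\mathbf B^2=\{\mathbf B^2_{i\mu}\}$ subject to the same condition as in~\cite{Gu}. Below, $\mathcal O_\varkappa$ is the $\varkappa$-neighborhood of $\cK$.

\begin{condition}\label{cB2}
There are $\varkappa_1>\varkappa_2>0$ and $G'\Subset G$ such that
$$
\|\mathbf B^2_{i\mu}u\|_{W^{\sigma_{i\mu}}(\Upsilon_i)}\le C\|u\|_{W^s(G\setminus\bar{\mathcal O}_{\varkappa_1})},\qquad
\|\mathbf B^2_{i\mu}u\|_{W^{\sigma_{i\mu}}(\Upsilon_i\setminus\bar{\mathcal O}_{\varkappa_2})}\le C\|u\|_{W^s(G')}.
$$
\end{condition}

This condition is assumed throughout. We study the operator
$$
\mathbf L=\{\mathbf P,\ \mathbf B^0+\mathbf B^1+\mathbf B^2\}:\ W^s(G)\to W^{s-2m}(G)\times\prod_{i,\mu}W^{\sigma_{i\mu}}(\Upsilon_i),
$$
and write $\mathbf L^1$ for the same operator without $\mathbf B^2$.

\subsection{Model operators near the set $\cK$}

Let $\mathcal P$, $\mathcal B_{\alpha\mu}$, $\mathcal B_\nu$ be the homogeneous parts of orders $2m$, $m_{\alpha\mu}$, $m_\nu$ of the corresponding operators, with coefficients frozen at the vertex. In polar coordinates, $\mathcal P=r^{-2m}\tilde{\mathcal P}(\omega,D_\omega,rD_r)$, and similarly for the others. Put $\chi_\nu=|z_\nu'(0)|$, and let $\omega_\nu^0$ be the polar angle of $z_\nu'(0)$. The model problem with a parameter is
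$$
\tilde{\mathcal L}(\lambda)=\{\tilde{\mathcal P}(\lambda),\ \tilde{\mathcal B}^0(\lambda)+\tilde{\mathcal B}^1(\lambda)\}:\ \prod_pW^s(0,\vartheta_p)\to\prod_pW^{s-2m}(0,\vartheta_p)\times\mathbb C^n.
$$
The $(\alpha,\mu)$ component of $\tilde{\mathcal B}^0(\lambda)v$ is the value of $\tilde{\mathcal B}_{\alpha\mu}(\lambda)v$ on the side $\gamma_\alpha$. That of $\tilde{\mathcal B}^1(\lambda)v$ is the sum of $\chi_\nu^{i\lambda-m_\nu}(\tilde{\mathcal B}_\nu(\lambda)v)(\omega_\nu^0)$ over $(\alpha_\nu,\mu_\nu)=(\alpha,\mu)$. In the setting of~\cite{Gu}, this is the direct sum of the operators $\tilde{\mathcal L}_p(\lambda)$ used there.

Put $t=\ln x$, so that the vertices correspond to $t=-\infty$. Let $\varphi_\nu(t)=\ln|z_\nu(e^t)|$, and let $\omega_\nu(t)$ be the polar angle of $z_\nu(e^t)$. Then
\begin{equation}\label{eqCurve}
\varphi_\nu(t)=t+\ln\chi_\nu+O(e^t),\qquad \omega_\nu(t)=\omega_\nu^0+O(e^t),
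\end{equation}
and these relations may be differentiated. We extend the functions from a neighborhood of $-\infty$ to $\R$ so that $\varphi_\nu'>0$, $\omega_\nu$ stays in the open interval and close to $\omega_\nu^0$, and $\varphi_\nu(t)-t$ and $\omega_\nu(t)$ are constant for large $t$.

We call the term $\nu$ \emph{tangent} if $z_\nu'(0)$ is directed along a side $\gamma_\beta$, $\beta=\beta_\nu$. In this case we write $z_\nu=(X_\nu,Y_\nu)$ in the coordinates adapted to $\gamma_\beta$ and put $d_\nu(t)=|\omega_\nu(t)-\omega_\nu^0|>0$. By the covering condition, for real $\xi\ne0$ there is a unique solution $w_{\beta\mu}(\xi,y_2)$ of
$$
\mathcal P(\xi,D_{y_2})w=0,\qquad \mathcal B_{\beta\mu'}(\xi,D_{y_2})w|_{y_2=0}=\delta_{\mu\mu'}\quad(\mu'=1,\dots,m)
$$
decaying as $y_2\to+\infty$. Let $M_\nu^\pm(h)$, $h\ge0$, be the $n\times n$ matrix with the entries
$$
\chi_\nu^{s-1-m_\nu}\,\mathcal B_\nu(\pm1,D_{y_2})w_{\beta_\nu\mu}(\pm1,y_2)\big|_{y_2=h}
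$$
in the row $(\alpha_\nu,\mu_\nu)$ and the columns $(\beta_\nu,\mu)$, $\mu=1,\dots,m$, and zeros elsewhere. It decays exponentially with all its derivatives.

We write $U_\varphi f=f\circ\varphi$ and $\Op(a)f=(2\pi)^{-1}\int e^{it\tau}a(t,\tau)\hat f(\tau)\,d\tau$. Symbols matter only for large $|\tau|$ and are tacitly cut off near $\tau=0$. The second model operator acts in $L_2(\R)^n$:
\begin{equation}\label{eqA}
\mathbf A=I+\sum_{\nu\ \rm tangent}\Op\bigl(M_\nu^{\sgn\tau}(d_\nu(t)|\tau|)\bigr)\,U_{\varphi_\nu}.
\end{equation}
It is bounded; see Sec.~\ref{ssSym}.

\subsection{Formulation of the main results}

\begin{condition}\label{cEig}
The line $\Im\lambda=1-s$ contains no eigenvalues of $\tilde{\mathcal L}(\lambda)$.
\end{condition}

\begin{condition}\label{cTan}
There is $C>0$ such that, for $S=\mathbf A$, for $S=\mathbf A^*$, and for all $f\in L_2(\R)^n$,
$$
\|f\|_{L_2(\R)}\le C\bigl(\|Sf\|_{L_2(\R)}+\|f\|_{L_2(-C,\infty)}+\|f\|_{W^{-1}(\R)}\bigr).
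$$
\end{condition}

\begin{theorem}\label{t1}
The operator $\mathbf L$ is Fredholm if and only if Conditions~\ref{cEig} and~\ref{cTan} hold. In this case $\ind\mathbf L=\ind\mathbf L^1$.
\end{theorem}

If there are no tangent terms, then $\mathbf A=I$ and Condition~\ref{cTan} is void. Thus Theorem~\ref{t1} contains~\cite[Theorem~4.1]{Gu} and extends it, in the same form, to nonlinear transformations, curvilinear angles, and real $s$.

The \emph{order of contact} $k_\nu\ge2$ of a tangent term is the order of the zero of $Y_\nu$ at $x=0$. It is finite, for example, if the boundary arcs and the transformations are real-analytic up to the end points. Let $\kappa_{\nu j}$ be the Taylor coefficient of $Y_\nu$ at $x^j$.

Denote by $J_j$ the group of real polynomials $g(x)=\chi_gx+c_2(g)x^2+\dots+c_j(g)x^j$, $\chi_g>0$, under composition modulo $x^{j+1}$. Let $[g]$ be the truncation of $g\in J_j$ to $J_{j-1}$. We equip $J_{j-1}$ with the counting measure and identify $X_\nu$ with its Taylor polynomial. For $j\ge2$, define operators in $\ell_2(J_{j-1})^n$ by
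\begin{equation}\label{eqAj}
(\mathbf A_j^\pm v)(g)=v(g)+\sum_{k_\nu\ge j}M_\nu^\pm\Bigl(\frac{\kappa_{\nu j}\chi_g^{j-1}}{\chi_\nu}\Bigr)
\exp\Bigl(\pm i\,\frac{c_j(X_\nu\circ g)}{\chi_\nu\chi_g}\Bigr)\,v\bigl([X_\nu\circ g]\bigr).
\end{equation}

\begin{theorem}\label{t2}
Let all tangent terms have finite order of contact, and let $k=\max k_\nu$. Then $\mathbf L$ is Fredholm if and only if Condition~\ref{cEig} holds and the operators $\mathbf A_j^\pm$, $j=2,\dots,k$, are invertible.
\end{theorem}

\begin{remark}
In the generic case $k=2$, we have $X_\nu=\chi_\nu x+c_\nu x^2+\dots$ and $Y_\nu=\kappa_\nu x^2+\dots$, and
$$
(\mathbf A_2^\pm v)(\eta)=v(\eta)+\sum_\nu M_\nu^\pm(\kappa_\nu\eta/\chi_\nu)\,e^{\pm ic_\nu\eta/\chi_\nu}\,v(\chi_\nu\eta),\qquad\eta>0.
$$
If all $\chi_\nu=1$, invertibility means that $\det\bigl(I+\sum_\nu M_\nu^\pm(\kappa_\nu\eta)e^{\pm ic_\nu\eta}\bigr)\ne0$ for all $\eta\ge0$.
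\end{remark}

\begin{remark}
For contact of infinite order no criterion in terms of jets exists (Corollary~\ref{corFlat}). In that case Theorem~\ref{t1} still applies, but we evaluate Condition~\ref{cTan} explicitly only for the problem of Sec.~\ref{sEx}.
\end{remark}

\section{Reduction to Weighted Spaces}\label{sW}

\subsection{Elimination of the operator $\mathbf B^2$}

\begin{lemma}\label{lB2}
The operator $\mathbf L$ is Fredholm if and only if $\mathbf L^1$ is, and then their indices coincide.
\end{lemma}
\begin{proof}
Put $\mathbf L_\rho=\mathbf L^1+\rho\{0,\mathbf B^2\}$, $0\le\rho\le1$. Let a smooth function $\eta$ vanish near $\bar{\mathcal O}_{\varkappa_2}$ and equal $1$ near $\bar G\setminus\mathcal O_{\varkappa_1}$. Condition~\ref{cB2} and the local elliptic estimates give
$$\|\mathbf B^2u\|\le C(\|\mathbf Pu\|+\|\eta\mathbf B^0u\|+\|u\|_{L_2}).$$
The norms of $\eta\mathbf B^1u$ and $\eta\mathbf B^2u$ are controlled by the $W^s$-norm of $u$ in an interior subdomain, hence by $\|\mathbf Pu\|+\|u\|_{L_2}$. Therefore $\|\mathbf B^2u\|\le C(\|\mathbf L_\rho u\|+\|u\|_{L_2})$ for every $\rho$.

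It follows that the estimate $\|u\|_{W^s}\le C(\|\mathbf L_\rho u\|+\|u\|_{L_2})$ holds for all $\rho$ as soon as it holds for one. In that case all $\mathbf L_\rho$ are semi-Fredholm, and their index does not depend on $\rho$~\cite[Ch.~IV, \S5]{Ka}.
\end{proof}

\subsection{Comparison of Sobolev and weighted spaces}

Let $V^a(G)$ consist of the functions that belong to $W^a$ away from $\cK$ and are such that, near each vertex, $e^{(1-a)t}u$ belongs to $W^a$ of a half-strip in the variables $t=\ln r$ and $\omega$. Define $V^a(\Upsilon_i)$ in the same way, with the factor $e^{(1/2-a)t}$. For integer $a$, $V^a(G)$ is Kondrat'ev's space $H_0^a(G)$. Replacing $W$ by $V$ in the domain and the target of $\mathbf L^1$, we obtain a bounded operator $\mathbf L_V$; see Sec.~\ref{ssAux}.

\begin{lemma}\label{lWeight}
At least one of the following assertions holds:
\begin{itemize}
\item[\rm(a)] $\mathbf L^1$ is Fredholm if and only if $\mathbf L_V$ is;
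\item[\rm(b)] $\mathbf L^1$ is not Fredholm, and $i(1-s)$ is an eigenvalue of $\tilde{\mathcal L}(\lambda)$.
\end{itemize}
\end{lemma}
\begin{proof}
1. A bounded operator in Banach spaces is Fredholm if and only if its kernel and algebraic cokernel are finite-dimensional, so we may argue algebraically. Suppose that a linear map takes a subspace into a subspace, and that the induced map of the quotients has finite-dimensional kernel and cokernel. By the snake lemma, the map and its restriction then have finite-dimensional kernel and cokernel simultaneously.

If $s$ is not an integer, each of our spaces $V^a$ has finite codimension in $W^a$: it is singled out by the vanishing of Taylor coefficients at $\cK$~\cite[Appendix~A]{Da}. So (a) holds. From now on, $s$ is an integer.

2. Let $Z$ be the space of smooth functions $w(t)$ that vanish for $t$ greater than a fixed large negative number and satisfy $w^{(l)}\in L_2(\R)$ for all $l\ge1$. The quotient $Q=Z/(Z\cap L_2)$ is infinite-dimensional; consider $|t|^a$ with $0<a<1/2$. Let $\mathcal R_l$ be the space of homogeneous polynomials of degree $l$ in two variables, with $\mathcal R_{-1}=0$. We recall the structure of $W^k$ near a vertex for integer $k\ge1$ (cf.~\cite[\S4]{Ko}).

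If $w\in Z$ and $R\in\mathcal R_{k-1}$, then $w(\ln r)R(y)\in W^k$, because the derivatives of order $k$ contain only derivatives of $w$ and $|w(t)|\le C(1+|t|)^{1/2}$. A sum $\sum_{|\iota|=k-1}w_\iota(\ln r)y^\iota$ belongs to $V^k$ if and only if all $w_\iota\in L_2$.

Conversely, let $u\in W^k$ be supported near the vertex. For $|\iota|=k-1$, let $w_\iota$ be the mean of $\partial^\iota u$ over $\omega$, mollified in $t$. The gradient of $\partial^\iota u$ in $(t,\omega)$ is square integrable. Hence $w_\iota\in Z$, and $\partial^\iota u-w_\iota\in L_2(dt\,d\omega)$ by Poincar\'e's inequality. Subtract from $u$ its Taylor polynomial of degree $k-2$ and the sum $\sum w_\iota y^\iota/\iota!$. By Hardy's inequality, the remainder belongs to $V^k$ near the vertex (see~\cite[Lemma~2.1]{Gu}).

Thus $W^k(G)$ has a subspace of finite codimension that contains $V^k(G)$ with quotient $Q\otimes\mathcal R_{k-1}^N$. Taking traces, we get the same for $W^{k-1/2}(\Upsilon_i)$, with one copy of $Q$, represented by $w(\ln x)x^{k-1}$, for each end. For $k=0$ we have $W^0=V^0$.

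3. Apply $\mathbf L^1$ to $w(\ln r)R(y)$, where $R\in\mathcal R_{s-1}^N$. The terms containing a derivative of $w$ or a factor $O(r)$ belong to the spaces $V$. Moreover, $w(\varphi_\nu(t))-w(t)$ is in $L_2$ with all its derivatives, since $\varphi_\nu(t)-t$ is bounded. Hence $\mathbf L^1$ respects the subspaces of item~2, and on the quotients by the spaces $V$ it induces ${\rm id}_Q\otimes\mathcal L_0$. Here
$$\mathcal L_0:\mathcal R_{s-1}^N\to\mathcal R_{s-1-2m}^N\times\mathbb C^n$$
is $\tilde{\mathcal L}(i(1-s))$ restricted to the functions $r^{1-s}R$. Both spaces have dimension $sN$.

If $\mathcal L_0$ is invertible, item~1 gives (a). Otherwise $i(1-s)$ is an eigenvalue, and the induced map has the infinite-dimensional cokernel $Q\otimes{\rm coker}\,\mathcal L_0$. Then the cokernel of $\mathbf L^1$ is infinite-dimensional too, which is (b).
\end{proof}

By Lemmas~\ref{lB2} and~\ref{lWeight}, Theorem~\ref{t1} will follow once we show that $\mathbf L_V$ is Fredholm exactly under Conditions~\ref{cEig} and~\ref{cTan}.

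\section{Reduction to an Operator on the Line}\label{sB}

\subsection{An auxiliary problem in strips}\label{ssAux}

Put
$$\cX^a=\prod_pW^a\bigl(\R\times(0,\vartheta_p)\bigr),\qquad\cY_a=\prod_{\alpha,\mu}W^{\sigma_{\alpha\mu}+a}(\R),\qquad\cY=\cY_0.$$
Near $\cK$, we identify the solution and the right-hand sides with functions on strips and lines by means of the exponential factors in the definition of $V^a$. In what follows $\lambda=\tau+i(1-s)$, and a function of $\tau$ is identified with the corresponding Fourier multiplier in $t$.

After this identification, $\mathbf P$ and $\mathbf B^0$ differ from $\tilde{\mathcal P}$ and $\tilde{\mathcal B}^0$ by terms whose coefficients are $O(e^t)$ with all derivatives. In the same sense, $\mathbf B^1$ differs from the operator $\mathfrak B$ whose terms are
$$
\chi_\nu^{s-1-m_\nu}(\tilde{\mathcal B}_\nu v)\bigl(\varphi_\nu(t),\omega_\nu(t)\bigr).
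$$
The operator $\mathfrak B:\cX^{s+a}\to\cY_a$ is bounded for $a>-1/2$: extend $v$ to the plane, straighten the curves, and take traces. If the remainders in~\eqref{eqCurve} are dropped, $\mathfrak B$ becomes the multiplier $\tilde{\mathcal B}^1$.

Put $\langle\tau\rangle=(1+\tau^2)^{1/2}$ and $\|v\|_{a,\tau}=\|v\|_{W^a}+\langle\tau\rangle^a\|v\|_{L_2}$ for functions of $\omega$. For large real $|\tau|$, the local problem $\{\tilde{\mathcal P},\tilde{\mathcal B}^0\}$ is uniquely solvable, and
\begin{equation}\label{eqAV}
\|v\|_{s,\tau}\le C\Bigl(\|\tilde{\mathcal P}v\|_{s-2m,\tau}+\sum_{\alpha,\mu}\langle\tau\rangle^{\sigma_{\alpha\mu}}|(\tilde{\mathcal B}^0v)_{\alpha\mu}|\Bigr).
\end{equation}
See~\cite{AV,Ko}; noninteger $s$ is obtained by interpolation.

For bounded $\tau$ we correct the boundary conditions. Parametrize the $n$-dimensional kernel of $\tilde{\mathcal P}(\lambda)$ by the Cauchy data at $\omega=0$. On this kernel $\tilde{\mathcal B}^0$ is a smooth matrix $N_0(\tau)$, invertible for large $|\tau|$. Since $GL(n,\mathbb C)$ is connected, there is a smooth everywhere invertible matrix $N_1(\tau)$ equal to $N_0(\tau)$ for large $|\tau|$. Let $F(\tau)v$ be $N_1(\tau)-N_0(\tau)$ applied to the Cauchy data of $v$. Then $F$ is smooth and compactly supported in $\tau$, and
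$$\mathcal M=\{\tilde{\mathcal P},\ \tilde{\mathcal B}^0+F\}:\cX^s\to\cX^{s-2m}\times\cY$$
is an isomorphism by~\eqref{eqAV}. Put $\Pi f=\mathcal M^{-1}\{0,f\}$. The symbol $\Pi(\tau)$ maps $\mathbb C^n$ bijectively onto $\ker\tilde{\mathcal P}(\lambda)$.

\subsection{The boundary operator}

Let $\theta_T(t)$ be the translates of one smooth function, with $\theta_T=1$ for $t\le T-1$ and $\theta_T=0$ for $t\ge T$. Fix a large negative $T_0$ and put $\theta=\theta_{T_0}$. For $T\le T_0$ we also regard $\theta_T$ as a function on $\bar G$ supported near $\cK$. The sign $\equiv$ denotes equality modulo compact operators.

The multiplier $F$ has a convolution kernel of Schwartz class in $t$. Hence $[F,\theta_T]$ is compact, and so is the product of $F$, on either side, with a smooth function compactly supported in $t$. Therefore $\theta_T$ commutes with $\mathcal M$, and hence with $\Pi$, modulo compact operators. Set
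$$E=\theta(\mathfrak B-F)\Pi\theta:\cY\to\cY.$$

\begin{lemma}\label{lRed}
We have $E\equiv\theta_TE\theta_T$ for all $T<T_0$. The operator $\mathbf L_V$ is Fredholm if and only if $I+E$ is.
\end{lemma}
\begin{proof}
1. Consider $\mathbf M=\{\mathbf P,\ \mathbf B^0+\theta F\theta\}$ in the spaces $V$. We have
\begin{equation}\label{eqM}
\mathbf M\theta_T\equiv\mathcal M\theta_T+O(e^T),
\end{equation}
where $O(e^T)$ refers to the operator norm. Away from $\cK$, $\mathbf M$ is an ordinary elliptic problem up to a compact operator. It commutes, modulo compact operators, with smooth functions that are constant near $\cK$. So the usual gluing of local regularizers by a partition of unity, with $\mathcal M^{-1}$ and a Neumann series near $\cK$, gives a two-sided regularizer $\mathbf R$ of $\mathbf M$, as in~\cite{Ko}. It commutes with $\theta_T$ modulo compact operators.

Put $\mathbf R'f=\mathbf R\{0,f\}$ and $E'=(\mathbf B^1-\theta F\theta)\mathbf R'$. Modulo compact operators, $\mathbf L_V\mathbf R$ is block triangular with the diagonal entries $I$ and $I+E'$. Thus $\mathbf L_V$ is Fredholm if and only if $I+E'$ is.

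2. By interior regularity, $\mathbf R'$ followed by restriction to an interior subdomain is compact. The operators $(1-\theta_T)\mathbf B^1$ and $\mathbf B^1(1-\theta_T)$ involve only the values of $u$ in such a subdomain, since $z_\nu(x)\in G$ for $x>0$. Hence $(1-\theta_T)E'\equiv0$ and
$$E'(1-\theta_T)\equiv(\mathbf B^1-\theta F\theta)(1-\theta_T)\mathbf R'\equiv0.$$
The same argument, with $\Pi$ in place of $\mathbf R'$, gives $E\equiv\theta_TE\theta_T$.

3. By~\eqref{eqM}, $\mathbf M\theta_T\Pi\theta\equiv\{0,\theta_T\}+O(e^T)$, whence $\mathbf R'\theta_T\equiv\theta_T\Pi\theta+O(e^T)$. Therefore
$$
E'\equiv E'\theta_T\equiv\theta(\mathfrak B-F)\theta_T\Pi\theta+O(e^T)\equiv\theta E\theta+O(e^T).
$$
Letting $T\to-\infty$, we get $E'\equiv\theta E\theta$, where the outer factors transfer functions between $\partial G$ and the lines. Operators of the form $I+S_1S_2$ and $I+S_2S_1$ are Fredholm simultaneously, and $E\theta^2\equiv E$. This completes the proof.
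\end{proof}

Let $\Lambda={\rm diag}\,\langle\tau\rangle^{\sigma_{\alpha\mu}}:\cY\to L_2(\R)^n$ and $\mathfrak A=I+\Lambda E\Lambda^{-1}$. Since $[\Lambda,\theta_T]\Lambda^{-1}$ is compact,
\begin{equation}\label{eqLoc}
\mathfrak A-I\equiv\theta_T(\mathfrak A-I)\theta_T\qquad(T<T_0).
\end{equation}

\section{Fredholm Solvability for Arbitrary Smooth Transformations}\label{sGen}

\subsection{Sequences escaping to the conjugation points}

Fix a free ultrafilter on $\mathbb N$; limits of bounded numerical sequences are taken along it. The bounded sequences $f=(f_k)$ in a Hilbert space, modulo those with $\lim\|f_k\|=0$, form a Hilbert space with the norm $\lim\|f_k\|$. Bounded operators act on it termwise, and this action respects adjoints.

For the Sobolev spaces on lines and strips, we call $f$ \emph{escaping} if $\theta_Tf=f$ for all $T$. Such an $f$ tends weakly to zero along the ultrafilter, so compact operators annihilate it. The operators $\Pi$, $\mathfrak B$, $\tilde{\mathcal B}^1$, $F$, $\Lambda^{\pm1}$, and the multipliers $q(\tau)$ with $q\in C_0(\R)$ take escaping elements to escaping ones. Let $\cH$ be the space of escaping elements for $L_2(\R)^n$. By~\eqref{eqLoc}, it is invariant under $\mathfrak A$ and $\mathfrak A^*$, and
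$$\mathfrak A=I+\Lambda(\mathfrak B-F)\Pi\Lambda^{-1}\quad\text{on }\cH.$$

\emph{The operator $\mathfrak A$ is Fredholm in $L_2(\R)^n$ if and only if it is invertible on $\cH$.} Indeed, a regularizer bounds $\mathfrak A$ and $\mathfrak A^*$ from below on $\cH$. If $\mathfrak A$ is not Fredholm, then $\mathfrak A$ or $\mathfrak A^*$ annihilates a weakly null sequence of unit vectors, and this sequence is escaping by~\eqref{eqLoc}.

Let $\cH_1$ be the closed span of the subspaces $q(\tau)\cH$, $q\in C_0^\infty(\R)$. Its orthogonal complement in $\cH$ is
$$\cH'=\{f\in\cH:\ \langle\tau\rangle^{-1}f=0\}.$$
Every multiplier whose symbol tends to zero in norm as $|\tau|\to\infty$ vanishes on $\cH'$. Introduce the bounded continuous matrix function
$$
\mathfrak a(\tau)=I+\Lambda(\tilde{\mathcal B}^1-F)\Pi\Lambda^{-1}=\Lambda(\tilde{\mathcal B}^0+\tilde{\mathcal B}^1)\Pi\Lambda^{-1}.
$$
It is degenerate exactly when $\tau+i(1-s)$ is an eigenvalue of $\tilde{\mathcal L}$.

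\begin{lemma}\label{lLow}
The subspaces $\cH_1$ and $\cH'$ reduce $\mathfrak A$, and $\mathfrak A$ acts on $\cH_1$ as the multiplier $\mathfrak a(\tau)$.
\end{lemma}
\begin{proof}
Put $S=\Lambda(\mathfrak B-\tilde{\mathcal B}^1)\Pi\Lambda^{-1}$. It suffices to show that $Sq=qS=0$ on $\cH$ for $q\in C_0^\infty(\R)$.

The operator $\Pi q$ maps $\cY$ into $\cX^{s+1}$. By~\eqref{eqCurve} and the mean value theorem, $\theta_T(\mathfrak B-\tilde{\mathcal B}^1):\cX^{s+1}\to\cY$ has norm $O(e^T)$. Hence $Sq=0$ on $\cH$.

Let $q_R\in C_0^\infty(\R)$, $0\le q_R\le1$, equal $1$ on $[-R,R]$. Then $qS=qS(1-q_R)$ on $\cH$. The norm of $\Pi(1-q_R):\cY\to\cX^{s-1/4}$ is $O(R^{-1/4})$, and $q\Lambda(\mathfrak B-\tilde{\mathcal B}^1)$ is bounded from $\cX^{s-1/4}$ to $L_2$. Letting $R\to\infty$, we get $qS=0$.
\end{proof}

\subsection{The operator at high frequencies}\label{ssSym}

We use the standard calculus (boundedness, composition, adjoints, change of variables) for the classes $S^a_{1,1/2}$ of symbols satisfying
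$$|\partial_t^k\partial_\tau^lp(t,\tau)|\le C_{kl}\langle\tau\rangle^{a-l+k/2}$$
on $\R^2$; see~\cite[Ch.~2]{Ku}. The symbols in~\eqref{eqA} belong to $S^0_{1,1/2}$ for any order of contact. Indeed, a nonnegative function $d$ on $\R$ with bounded second derivative satisfies
\begin{equation}\label{eqGl}
|d'|^2\le2\,d\,\sup|d''|.
\end{equation}
So, in a derivative of $M(d|\tau|)$, a factor $d'\tau$ is bounded by $C(d|\tau|)^{1/2}|\tau|^{1/2}$, while a factor $d^{(k)}\tau$ with $k\ge2$ is bounded by $C|\tau|$. The powers of $d|\tau|$ are absorbed by the decay of $M$.

Below, $\varphi$ is a diffeomorphism of $\R$ such that $\varphi(t)-t$ is bounded with all derivatives, $\inf\varphi'>0$, and $\varphi'(-\infty)=1$. A \emph{wave packet} at $(t_k,\tau_k)$ of width $\varepsilon_k$ is the sequence
$$
\varepsilon_k^{-1/2}\,\psi\bigl((t-t_k)/\varepsilon_k\bigr)e^{i\tau_kt},\qquad \psi\in C_0^\infty(\R),\quad\|\psi\|_{L_2}=1,
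$$
where $t_k\to-\infty$, $|\tau_k|\varepsilon_k\to\infty$, and $|\tau_k|^{1/2}\varepsilon_k\to0$. It is a unit vector in the scalar version of $\cH'$.

\begin{lemma}\label{lCalc}
Let $p\in S^0_{1,1/2}$ be scalar. The operators $\Op(p)$, $U_\varphi$, and their adjoints preserve $\cH'$, and operators of negative order vanish on $\cH'$. On this space the following assertions hold.
\begin{itemize}
\item[\rm(a)] The map $p\mapsto\Op(p)$ is a $*$-homomorphism, and $\|\Op(p)\|\le\limsup|p(t,\tau)|$ as $t\to-\infty$, $|\tau|\to\infty$. In particular, it extends to uniform limits of symbols.
\item[\rm(b)] $U_\varphi$ is unitary, depends only on $\varphi$ near $-\infty$, and
$U_\varphi\Op(p)U_\varphi^{-1}=\Op\bigl(p(\varphi(t),\tau/\varphi'(t))\bigr)$.
\item[\rm(c)] If $e$ is a wave packet at $(t_k,\tau_k)$, then $\Op(p)e=\bigl(\lim p(t_k,\tau_k)\bigr)e$.
\end{itemize}
\end{lemma}
\begin{proof}
The operator $(1-\theta_T)\Op(p)\theta_{T-2}$ is Hilbert--Schmidt, and all the operators in question are bounded in $W^{-1}$. This gives the invariance of $\cH'$. Operators of negative order vanish because $\langle\tau\rangle^{-a}=0$ on $\cH'$ for $a>0$. The homomorphism property and (b) now follow from the calculus and from $\varphi'(-\infty)=1$.

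A symbol vanishing in a region $t<T$, $|\tau|>R$ acts as zero on $\cH'$. If $C>\limsup|p|$, then $C^2=|p|^2+|p_1|^2$ in such a region for some $p_1\in S^0_{1,1/2}$. This proves the bound in (a).

To prove (c), put $p_k(u,\xi)=p(t_k+\varepsilon_ku,\tau_k+\xi/\varepsilon_k)$. We must show that $\Op(p_k)\psi-p(t_k,\tau_k)\psi\to0$ in $L_2$. The operators $\Op(p_k)$ are unitarily equivalent to $\Op(p)$, so by density we may assume that $\hat\psi\in C_0^\infty$. For bounded $\xi$, the functions $\partial_up_k$ and $\partial_\xi^lp_k$, $l\ge1$, tend to zero uniformly. Hence the difference tends to zero pointwise and is dominated by $C\langle u\rangle^{-1}$.
\end{proof}

\begin{lemma}\label{lHigh}
We have $\mathfrak A=\mathbf A$ on $\cH'$. Condition~\ref{cTan} is equivalent to the invertibility of this operator on $\cH'$.
\end{lemma}
\begin{proof}
1. Let $d$ be the angular distance from a side $\gamma_\beta$, so that $y_1+iy_2=e^{t+id}$ in adapted coordinates. At $d=0$, the principal parts of $\tilde{\mathcal P}$, $\tilde{\mathcal B}_{\beta\mu}$, $\tilde{\mathcal B}_\nu$ are $\mathcal P(\tau,D_d)$, $\mathcal B_{\beta\mu}(\tau,D_d)$, $\mathcal B_\nu(\tau,D_d)$. For $|\tau|\ge1$ and $c\in\mathbb C^n$, put
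$$\Pi_0(\tau)c=\sum_{\beta,\mu}c_{\beta\mu}\,\eta_\beta(\omega)\,w_{\beta\mu}(\tau,d),$$
where $\eta_\beta=1$ on the half of the interval adjacent to $\gamma_\beta$ and $\eta_\beta=0$ near the opposite side.

We have $w_{\beta\mu}(\tau,d)=|\tau|^{-m_{\beta\mu}}w_{\beta\mu}(\sgn\tau,|\tau|d)$, and the last function decays exponentially. So multiplication by a coefficient $O(d)$ gains a factor $|\tau|^{-1}$ in the norms $\|\cdot\|_{a,\tau}$, and so do the lower-order terms. Away from the sides, $\Pi_0(\tau)c$ is exponentially small. By~\eqref{eqAV},
$$\|(\Pi(\tau)-\Pi_0(\tau))c\|_{s,\tau}\le C|\tau|^{-1}|\Lambda(\tau)c|.$$

2. Consequently, on $\cH'$ we may replace $\Pi$ by $\Pi_0$ and drop $F$. We may also drop the nontangent terms, whose curves stay away from the sides. In a tangent term we may replace $\tilde{\mathcal B}_\nu$ by $\mathcal B_\nu(\tau,D_d)$ and keep only $\beta=\beta_\nu$. All these changes are multipliers of relative size $O(|\tau|^{-1})$ followed by a bounded trace operator.

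What remains of the entry $(\alpha_\nu,\mu_\nu)$, $(\beta_\nu,\mu)$ of the term $\nu$ is the corresponding entry of
$$
\langle\tau\rangle^{\sigma_{\alpha_\nu\mu_\nu}}\,U_{\varphi_\nu}\,
\Op\Bigl(|\tau|^{m_\nu-m_{\beta_\nu\mu}}M_\nu^{\sgn\tau}\bigl(d_\nu(\varphi_\nu^{-1}(t))|\tau|\bigr)\Bigr)\,\langle\tau\rangle^{-\sigma_{\beta_\nu\mu}}.
$$
The powers of $|\tau|$ cancel, and $\varphi_\nu'(-\infty)=1$. By the calculus and Lemma~\ref{lCalc}, this operator coincides on $\cH'$ with the corresponding entry in~\eqref{eqA}.

3. The estimate in Condition~\ref{cTan} bounds $S$ from below on $\cH'$. If it fails for $C=1,2,\dots$, then the normalized functions violating it form an element of $\cH'$ annihilated by $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

It remains to show that $\mathfrak A$ is invertible on $\cH$ if and only if Conditions~\ref{cEig} and~\ref{cTan} hold. If $f\in L_2(\R)^n$ and $\hat f$ has compact support, then the translates $f(\cdot+l)$, $l\in\mathbb N$, form an element of $\cH_1$. By Lemma~\ref{lLow},
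\begin{equation}\label{eqTr}
\lim_l\|\mathfrak Af(\cdot+l)\|=\|\mathfrak a\hat f\|/\sqrt{2\pi}.
\end{equation}

\emph{Necessity.} Let $\mathfrak A$ be invertible on $\cH$. By~\eqref{eqTr}, $\mathfrak a(\tau)$ is nondegenerate for every $\tau$, which is Condition~\ref{cEig}. Condition~\ref{cTan} follows from Lemmas~\ref{lLow} and~\ref{lHigh}.

\emph{Sufficiency.} Under the two conditions, $\mathfrak A$ is invertible on $\cH'$ and $\mathfrak a(\tau)$ is nondegenerate. We claim that $\mathfrak a^{-1}$ is bounded. Otherwise there are $|\tau_k|\to\infty$ and unit vectors $f_k$ such that $\hat f_k$ is supported in $|\tau-\tau_k|\le1$ and $\|\mathfrak a\hat f_k\|\to0$. By~\eqref{eqTr}, we can choose $l_k$ so that
$$\|\mathfrak Af_k(\cdot+l_k)\|\to0,\qquad\|f_k(\cdot+l_k)\|_{L_2(-k,\infty)}\to0.$$
This is a unit vector of $\cH'$ annihilated by $\mathfrak A$, a contradiction. Hence the multiplier $\mathfrak a^{-1}$ inverts $\mathfrak A$ on $\cH_1$, and $\mathfrak A$ is invertible on $\cH=\cH_1\oplus\cH'$. \qed

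\section{The Case of Contact of Finite Order}\label{sJet}

\subsection{Separation of scales}

For a germ of a smooth function $g(x)$ with $g(0)=0$ and $\chi_g=g'(0)>0$, we write $U_g$ for the operator $U_\varphi$ on $\cH'$ with $\varphi(t)=\ln g(e^t)$ near $-\infty$. Then $U_gU_{g'}=U_{g'\circ g}$ for any two such germs $g$, $g'$.

Put $h_j=e^{(j-1)t}\tau$. For $q\in C_0^\infty(\R)$, the symbol $q(h_j)$ belongs to $S^0_{1,0}$. By Lemma~\ref{lCalc}(a), $q\mapsto\Op(q(h_j))$ extends to a representation of $C_0(\R)$ on $\cH'$. Let $\mathcal E_j$ be the closed span of the ranges of these operators. Then $\mathcal E_1=0$, and $\mathcal E_{j-1}\subset\mathcal E_j$ because $h_j=e^th_{j-1}$. On $\mathcal E_j$ the representation is the functional calculus of a self-adjoint operator.

For $j\ge2$, let $\cH_j^\pm$ be the part of $\mathcal E_j\ominus\mathcal E_{j-1}$ on which $\sgn\tau=\pm1$. By Lemma~\ref{lCalc}, these subspaces reduce all the operators $\Op(p)$ and $U_g$. On $\cH_j^\pm$ the above self-adjoint operator is $\pm H$ with $H\ge0$.

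\begin{lemma}\label{lRel}
On $\cH_j^\pm$, the operator $U_g$ depends only on the image of $g$ in $J_j$. For bounded continuous $a$ and real $c$, we have
\begin{equation}\label{eqRel}
U_g\,a(H)=a(\chi_g^{j-1}H)\,U_g,\qquad U_{x+cx^j}=e^{\pm icH}.
\end{equation}
If all orders of contact are finite and $k=\max k_\nu$, then $\mathbf A=I$ on $\cH'\ominus\mathcal E_k$, and
\begin{equation}\label{eqAonHj}
\mathbf A=I+\sum_{k_\nu\ge j}M_\nu^\pm(\kappa_{\nu j}H/\chi_\nu)\,U_{X_\nu}\quad\text{on }\cH_j^\pm.
\end{equation}
\end{lemma}
\begin{proof}
1. The first relation follows from Lemma~\ref{lCalc}(a), (b). Let $g=x+cx^j+O(x^{j+1})$. Then $\varphi(t)=t+\delta(t)$, where $\delta=ce^{(j-1)t}+O(e^{jt})$ with all derivatives; we take $\delta=0$ for large $t$. For $q\in C_0^\infty(\R)$,
$$U_g\Op(q(h_j))=\Op\bigl(e^{i\delta\tau}q(e^{(j-1)\delta}h_j)\bigr).$$
The last symbol belongs to $S^0_{1,0}$ and differs from $e^{ich_j}q(h_j)$ by $O(e^t)$. This gives the second relation. Taking $c=0$, we see that only the $j$-jet of $g$ matters.

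2. We have $d_\nu(t)|\tau|=\kappa_{\nu k_\nu}\chi_\nu^{-1}|h_{k_\nu}|\,(1+O(e^t))$. The functions $h\,dM_\nu^\pm/dh$ are bounded, so by Lemma~\ref{lCalc}(a) the factor $1+O(e^t)$ may be dropped in~\eqref{eqA}. Since $M_\nu^\pm(\infty)=0$, the term $\nu$ vanishes on the orthogonal complement of $\mathcal E_{k_\nu}$. If $k_\nu>j$, then $h_{k_\nu}\to0$ on the support of $q(h_j)$, so the coefficient acts on $\cH_j^\pm$ as $M_\nu^\pm(0)$; in this case $\kappa_{\nu j}=0$. Finally, $|z_\nu|-X_\nu=O(x^{2k_\nu-1})$, so $|z_\nu|$ and $X_\nu$ have the same $j$-jet for $j\le k_\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

By Theorem~\ref{t1} and Lemmas~\ref{lHigh} and~\ref{lRel}, it suffices to show that the operator~\eqref{eqAonHj} is invertible if and only if $\mathbf A_j^\pm$ is. Fix $j$ and the sign.

For $\eta\ge0$, extend each $v\in\ell_2(J_{j-1})$ to $J_j$ by $v(g+cx^j)=e^{\pm i\eta c/\chi_g}v(g)$. Equivalently,
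\begin{equation}\label{eqEq}
v\bigl(g\circ(x+cx^j)\bigr)=e^{\pm i\eta c}v(g)\qquad(g\in J_j,\ c\in\R).
\end{equation}
Put $(U^\eta_{g'}v)(g)=v(g'\circ g)$ and $(H^\eta v)(g)=\eta\chi_g^{j-1}v(g)$. These operators obey the same composition rule as $U_g$ and satisfy~\eqref{eqRel}.

Consider finite sums $S=\sum_{g'}a_{g'}(H)U_{g'}$, where the $a_{g'}$ are bounded continuous matrix functions on $[0,\infty)$. Let $S^\eta$ be the same expression in $H^\eta$ and $U^\eta$. For $S$ given by~\eqref{eqAonHj}, we have $S^1=\mathbf A_j^\pm$. The adjoint of such a sum is again such a sum, computed from~\eqref{eqRel} in the same way in every representation. So it is enough to prove that $S$ is bounded from below on $\cH_j^\pm$ if and only if $S^1$ is.

\emph{Necessity.} Let $e$ be a wave packet with
$$t_l=-l,\qquad\tau_l=\pm e^{(j-1)l},\qquad\varepsilon_l=e^{-(j-5/4)l}.$$
By Lemma~\ref{lCalc}(c), $e$ belongs to the scalar version of $\cH_j^\pm$, and $He=e$. If $g\in J_j$ and $[g]\ne x$, then $|\ln g(e^t)-t|\ge c\,e^{(j-2)t}$ near $-\infty$ with some $c>0$. At $t_l$ this is much larger than $\varepsilon_l$, so $(U_ge,e)=0$.

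The indicator $e_0\in\ell_2(J_{j-1})$ of the identity has the same two properties with respect to $H^1$ and $U^1$, and the vectors $U_g^1e_0$ span $\ell_2(J_{j-1})$. By~\eqref{eqRel}, the map $U_g^1e_0\mapsto U_ge$ extends to an isometry intertwining $S^1$ with $S$. Hence a lower bound for $S$ is one for $S^1$.

\emph{Sufficiency.} Let $\|S^1v\|\ge c\|v\|$ for all $v$. The unitary map $v(g)\mapsto v(g\circ\rho x)$, where $\rho^{j-1}=\eta$, intertwines $S^1$ with $S^\eta$. So $\|S^\eta v\|\ge c\|v\|$ for $\eta>0$ and, by strong continuity, for $\eta=0$.

For $f\in\cH_j^\pm$ and $g\in J_j$, put $v_f(g)=U_gf$. By~\eqref{eqRel}, the function $v_f$ satisfies~\eqref{eqEq} with $H$ in place of $\eta$, and
$$v_{Sf}(g)=\sum_{g'}a_{g'}(\chi_g^{j-1}H)\,v_f(g'\circ g).$$
Thus $v_{Sf}=S^Hv_f$, where $S^H$ is obtained by substituting $H$ for $\eta$ in $S^\eta$. By the spectral theorem, $\|S^Hv\|\ge c\|v\|$ for all finitely supported functions $v:J_{j-1}\to\cH_j^\pm$.

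The group $J_{j-1}$ is solvable, hence amenable as a discrete group. Therefore, for every $\varepsilon>0$, there is a finite set $\Phi\subset J_{j-1}$ such that $|([g']\circ\Phi)\mathbin{\triangle}\Phi|\le\varepsilon|\Phi|$ for all $g'$ occurring in $S$. Take $v=1_\Phi v_f$. Then $\|v\|=|\Phi|^{1/2}\|f\|$ and
$$\|S^Hv-1_\Phi v_{Sf}\|\le C(\varepsilon|\Phi|)^{1/2}\|f\|,$$
with $C$ depending only on $S$. Hence $c\|f\|\le\|Sf\|+C\varepsilon^{1/2}\|f\|$. It remains to let $\varepsilon\to0$. \qed

\section{Example: the Bitsadze--Samarskii Problem with Contact of Any Order}\label{sEx}

\subsection{The criterion}

Let $\cK=\{g_1,g_2\}$, and let $G$ coincide near $g_p$ with a plane angle of opening $\vartheta_p$. Consider problem~\eqref{eqIntro} with $b\in\mathbb C$ and $s\ge2$. Assume that $\Omega(\Upsilon_1)\subset G$, $\Omega(g_1)=g_1$, $\Omega(g_2)\notin\cK$, and that the curve $\Omega(x,0)=(X(x),Y(x))$ leaves $g_1$ in the direction of $\Upsilon_1$. The nonlocal term is the sum of one tangent term~\eqref{eqTerm} and an operator satisfying Condition~\ref{cB2} (cf.~\cite[Example~1.1]{Gu}).

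Put $\chi=X'(0)$. Let $\mathcal C\subset[-\infty,\infty]$ be the set of limit points of $(X(x)-x)/Y(x)$ as $x\to+0$. It is a closed interval, possibly a single point. Define
$$
\Sigma=\begin{cases}\{0\}\cup\{e^{-h(1\pm ic)}:\ h\ge0,\ c\in\mathcal C\}&\text{if }\mathcal C\subset\R,\\
\{z\in\mathbb C:\ |z|\le1\}&\text{otherwise.}\end{cases}
$$
The second case occurs, in particular, whenever $\chi\ne1$.

\begin{theorem}\label{t3}
The operator $\mathbf L$ of problem~\eqref{eqIntro} is Fredholm if and only if $(s-1)\vartheta_p/\pi\notin\mathbb Z$ for $p=1,2$ and $1+b\chi^{s-1}z\ne0$ for all $z\in\Sigma$.
\end{theorem}
\begin{proof}
1. The eigenvalues of $\tilde{\mathcal L}(\lambda)$ are the numbers $i\pi l/\vartheta_p$, $l\in\mathbb Z\setminus\{0\}$, and the roots of $1+b\chi^{i\lambda}=0$. The second condition of the theorem excludes such roots from the line $\Im\lambda=1-s$, because $\chi^{i\tau}\in\Sigma$ for real $\tau$.

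Here $w(\pm1,y_2)=e^{-y_2}$. So the only nontrivial entry of $\mathbf A$ is $I+b\chi^{s-1}\mathbf Q$, where
$$\mathbf Q=\Op(e^{-d(t)|\tau|})U_\varphi,\qquad\varphi(t)=t+\delta(t).$$
By Theorem~\ref{t1} and Lemma~\ref{lHigh}, it suffices to show that the spectrum of $\mathbf Q$ on $\cH'$ is $\Sigma$. We have $\|\mathbf Q\|\le1$ on $\cH'$ and $\delta'=O(e^t)$. Since $\delta=\ln(X/x)+O(Y^2/x^2)$ and $d\sim Y/X$, the set of limit points of $\delta/d$ at $-\infty$ is $\mathcal C$.

2. Let $c\in\mathcal C\cap\R$ and $h>0$. Choose $t_k\to-\infty$ with $\delta(t_k)/d(t_k)\to c$, and put $\tau_k=\pm h/d(t_k)$. Take a wave packet $e$ at $(t_k,\tau_k)$ for which $\varepsilon_k|\tau_k|$ grows so slowly that $\varepsilon_k|\tau_k|e^{t_k}\to0$. For $t-t_k=O(\varepsilon_k)$, we have $\delta(t)\tau_k\to\pm ch$ and $\delta(t)/\varepsilon_k\to0$. Hence $U_\varphi e=e^{\pm ich}e$ and, by Lemma~\ref{lCalc}(c), $\mathbf Qe=e^{-h\pm ich}e$.

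So the spectrum contains both spirals for every finite $c\in\mathcal C$. If $\mathcal C$ contains a half-line, these spirals fill the punctured open unit disk, and the proof is complete in this case.

3. Let $\mathcal C\subset\R$. Then $|\delta|\le Cd$. Applying~\eqref{eqGl} to $d$ and to $Cd+\delta$, we obtain $|\delta'|\le C_1d^{1/2}$. Therefore $p=e^{i\delta\tau-d|\tau|}\in S^0_{1,1/2}$. By Lemma~\ref{lCalc}, on $\cH'$ we have
$$\mathbf Q=U_\varphi\Op\bigl(e^{-d(\varphi^{-1}(t))|\tau|}\bigr)=\Op(p).$$
If $z\notin\Sigma$, then $|p-z|$ is bounded away from zero near $t=-\infty$, and $\mathbf Q-z$ is invertible by Lemma~\ref{lCalc}(a). Together with item~2, this shows that the spectrum is $\Sigma$.

4. It remains to consider $\mathcal C=\{+\infty\}$ or $\mathcal C=\{-\infty\}$. Then $\delta$ has no zeros for $t\le t_0$, where $t_0$ is a large negative number. Let $\phi$ be that one of the maps $\varphi^{\pm1}$ which moves points to the left. Put $t_l=\phi^l(t_0)\to-\infty$ and $a_l=d(t_l)/|\delta(t_l)|$. Then $0<a_l\to0$. Also, $\delta(t_{l+1})/\delta(t_l)\to1$, because $\delta'\to0$.

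Fix $h>0$. For $R\in\mathbb N$, the sums $S_l=\sum_{k=1}^l(Ra_k-h)$ tend to $-\infty$. Let $l=l(R)$ be a point of their maximum; then $l(R)\to\infty$ as $R\to\infty$. Take a wave packet $e$, indexed by $R$, at $\bigl(t_{l(R)},\,R/|\delta(t_{l(R)})|\bigr)$, of width $o(|\delta(t_{l(R)})|)$. Such a width is admissible since $R\to\infty$.

The vectors $e_k=U_\phi^{-k}e$, $k\in\mathbb Z$, are orthonormal, since the supports are eventually disjoint. By Lemma~\ref{lCalc}(b), (c),
$$\Op(e^{-d|\tau|})e_k=c_ke_k,\qquad c_k=\lim_R\exp(-Ra_{l(R)+k}).$$
If $\phi=\varphi^{-1}$, then $\mathbf Q^*e_k=c_ke_{k-1}$. If $\phi=\varphi$, then $\mathbf Qe_{k+1}=c_ke_k$. Thus one of the operators $\mathbf Q$, $\mathbf Q^*$ contains the weighted shift $B:(v_k)\mapsto(c_{k+1}v_{k+1})$ in $\ell_2(\mathbb Z)$.

Put $v_k=\lim_R\exp(S_{l(R)+k}-S_{l(R)})$. Then $0\le v_k\le1$, $v_0=1$, and $c_{k+1}v_{k+1}=e^{-h}v_k$. For real $\beta$ and small $\varepsilon>0$, the nonzero vector $v^\varepsilon=(e^{i\beta k-\varepsilon|k|}v_k)\in\ell_2$ satisfies
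$$\|(B-e^{-h+i\beta})v^\varepsilon\|\le C\varepsilon\|v^\varepsilon\|.$$
Since $h$ and $\beta$ are arbitrary, the spectrum of $\mathbf Q$ is the closed unit disk.
\end{proof}

\subsection{Consequences}

Assume that $(s-1)\vartheta_p/\pi\notin\mathbb Z$ for $p=1,2$. If $\chi\ne1$, Theorem~\ref{t3} says that the problem is Fredholm if and only if $|b|\chi^{s-1}<1$, whereas Condition~\ref{cEig} only requires $|b|\chi^{s-1}\ne1$. For $\chi=1$ we obtain the following result.

\begin{corollary}\label{corFlat}
Let $b<-1$, and let $\Omega(x,0)=(x+c\rho(x),\rho(x))$ near $g_1$, where $c\in\R$, $\rho$ is smooth, $\rho(0)=\rho'(0)=0$, and $\rho(x)>0$ for $x>0$. Then Condition~\ref{cEig} holds for every $c$, but $\mathbf L$ is Fredholm if and only if $c\ln|b|\notin2\pi\mathbb Z$.
\end{corollary}
\begin{proof}
Here $\mathcal C=\{c\}$. The equation $1+be^{-h(1\pm ic)}=0$ means that $h=\ln|b|$ and $ch\in2\pi\mathbb Z$.
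\end{proof}

For $\rho=x^2$, all these problems have the same linearization. So neither the eigenvalue criterion of~\cite{Gu} nor the linearization principle of~\cite{GuNL} survives tangency. For $\rho=e^{-1/x}$, all the curves have the same Taylor series at $g_1$. Hence the hypothesis of finite contact cannot be removed from Theorem~\ref{t2}, or from any other criterion stated in terms of Taylor coefficients at the conjugation points.

\end{document}
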